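\documentclass{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\def\Z{\mathbb{Z}}
\def\H{\mathrm{H}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\def\Ot{\widetilde{O}}
\def\equad{\quad \textrm{ and } \quad}

\numberwithin{equation}{section}

\begin{document}

\title[Heffter linear spaces and dense relative Heffter spaces]{On the existence of Heffter linear spaces\\ and of dense relative Heffter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian group of order $2v+t$ with a subgroup $J$ of order $t$.
A $(v,k;r)$ Heffter space over $G$ relative to $J$ consists of $r$ partitions of a half-set of $G\setminus J$ into zero-sum blocks of size $k$, such that two blocks never share two elements.
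Square relative Heffter arrays are the case $r=2$.
One always has $r\leq \frac{v-1}{k-1}$, and the space is called linear when equality holds.
Buratti and Pasotti suggested that Heffter linear spaces might not exist.

We prove the following results for every fixed $k\geq 5$, when the index of $J$ is large enough.
(a) Under the obvious necessary conditions, there is a Heffter space with $r\geq \frac{v-1}{k-1}-O(\log v)$.
(b) For $J=\{0\}$, a linear one exists if and only if $k$ divides $v$ and $\frac{v-k}{k-1}$ is a multiple of the exponent of $G$, and of three times the exponent when the Sylow $3$-subgroup of $G$ is cyclic and nontrivial.
In particular, there are infinitely many Heffter linear spaces with each block size $k\geq 5$.
\end{abstract}

\keywords{Relative Heffter array; Heffter space; resolvable Steiner $2$-design; orthogonal cyclic decompositions; absorption}
\subjclass[2020]{05B20; 05B30; 05B05}

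\maketitle

\section{Introduction}\label{sec:Intro}

The rows and the columns of a Heffter array \cite{A}, or of a relative Heffter array \cite{RelH}, are two orthogonal partitions of the same set into zero-sum parts.
Asking for more than two such partitions leads to the Heffter spaces of Buratti and Pasotti \cite{BP}, whose relative version is due to Johnson, Mella and Pasotti \cite{JMP}.

\begin{defi}
Let $G$ be an abelian group of order $n=2v+t$, and let $J$ be a subgroup of order $t$ and index $\ell=n/t$.
A \emph{half-set} of $G\setminus J$ is a set $V$ such that $G\setminus J$ is the disjoint union of $V$ and $-V$.
A $(v,k;r)$ \emph{Heffter space over $G$ relative to $J$} consists of $r$ partitions of a half-set $V$ into \emph{blocks} such that:
\begin{itemize}
\item[(a)] each block has $k$ elements;
\item[(b)] the elements of each block sum to $0$ in $G$;
\item[(c)] blocks from different partitions have at most one common element.
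\end{itemize}
The number $r$ is the \emph{degree} of the space. The space is \emph{linear} if any two elements of $V$ lie in a common block. When $J=\{0\}$ we omit the words `relative to $J$'.
\end{defi}

For $r=2$ and $G$ cyclic this is a square relative Heffter array $\H_t(v/k;k)$.
Most of the literature concerns this case and its rectangular analogue, see the survey \cite{PD}.
For instance, Morini and Pellegrini \cite{MP} constructed an integer $\H_t(w;k)$ for every divisor $t$ of $2wk$ when $k$ is even, $4\leq k\leq w$ and $4$ divides $wk$, and Mella \cite{Mella} recently completed the case $t=k$.
A main motivation is that such arrays give pairs of orthogonal cyclic cycle decompositions of the complete multipartite graph $K_{\ell\times t}$.

The basic problem on Heffter spaces is how large the degree can be.
Counting the elements that share a block with a given one shows that $r(k-1)\leq v-1$, with equality exactly for linear spaces. The ratio $r(k-1)/(v-1)$ is called the density.
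The general constructions in \cite{BP,BP2} require $2v+1$ to be a prime power, and guarantee densities of order $k^{-4}$ and $k^{-3}$, respectively.
Other families can be found in \cite{BP3}, and in \cite{JMP} for $\ell=2k+1$.
As for linear spaces, to our knowledge no example with more than one block has been found. They do not exist over cyclic groups, and Buratti and Pasotti were ``tempted to conjecture'' that they do not exist at all \cite[Sections 1 and 2]{BP}.

Write $e(G)=3\exp(G)$ if the Sylow $3$-subgroup of $G$ is cyclic and nontrivial, and $e(G)=\exp(G)$ otherwise. We have the following necessary conditions.

\begin{prop}\label{prop:necc}
Suppose that a $(v,k;r)$ Heffter space over $G$ relative to $J$ exists, where $r\geq 1$.
\begin{itemize}
\item[(1)] The subgroup $J$ contains all the involutions of $G$, the integer $k$ divides $v$, and the sum of any half-set of $G\setminus J$ belongs to $2G$.
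\item[(2)] If $J=\{0\}$ and the space is linear, then $e(G)$ divides $r-1=\frac{v-k}{k-1}$.
\end{itemize}
\end{prop}

Item (1) is clear, because $V$ sums to zero and the sums of two half-sets are congruent modulo $2G$. We call $(G,J,k)$ \emph{admissible} when (1) holds; for $n$ odd this only means that $k$ divides $v$.
Item (2), with $\exp(G)$ in place of $e(G)$, is \cite[Proposition 2.1]{BP}. The extra factor $3$ is obtained in Section \ref{sec:linear}.

We show that, for $k\geq 5$ and $\ell$ large, the counting bound is always attained up to a logarithmic additive error, and that there are no further obstructions to linear spaces.
Call a block \emph{minimal} if it has no proper nonempty zero-sum subset.

\begin{thm}\label{main}
For every $k\geq 5$ there are constants $\ell_0$ and $C$ with the following property.
Let $(G,J,k)$ be admissible, with $\ell\geq \ell_0$.
\begin{itemize}
\item[(1)] There exists a $(v,k;r)$ Heffter space over $G$ relative to $J$ for every $r\leq \frac{v-1}{k-1}-C\log v$.
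\item[(2)] If $J=\{0\}$, there exists a Heffter linear space over $G$ with block size $k$ if and only if $\frac{v-k}{k-1}$ is an integer divisible by $e(G)$.
\end{itemize}
In both cases all the blocks can be taken minimal.
\end{thm}

When $J=\{0\}$, the hypothesis $\ell\geq\ell_0$ just says that $G$ is large.

\begin{cor}\label{cor:linear}
For every $k\geq 5$ there are infinitely many Heffter linear spaces with block size $k$.
\end{cor}

Both items of Theorem \ref{main} come from one result on decompositions of graphs into zero-sum cliques, Theorem \ref{decomp}, which is proved in Sections \ref{sec:half}--\ref{sec:decomp}. Item (1) is deduced in Section \ref{sec:dense}, and item (2) in Section \ref{sec:linear}.

The general scheme of the proof of Theorem \ref{decomp} is taken from the proofs of the existence of designs \cite{K1,GKLO}, in the form given by Delcourt and Postle \cite{DP} and by Keevash \cite{K2}.
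From these papers and from \cite{DKP} we borrow the ideas of a random reserve, of an absorber serving all its divisible subgraphs, of integral absorbers, of boosters, hinges and fake edges, and of regularity boosting.
Absorption was applied to single partitions into zero-sum sets by M\"uyesser and Pokrovskiy \cite{MuP}.
The theorems on designs do not apply here, since only a proportion of about $1/n$ of the $k$-sets sum to zero, and this creates divisibility conditions with values in $G$.
What is new is the treatment of these conditions in Section \ref{sec:signed} and the zero-sum gadgets of Section \ref{sec:abs}.

We close with the application to cycle decompositions.
Two decompositions of a graph are \emph{orthogonal} if a member of one and a member of the other never share two edges.
The partial sums of a minimal block $B$, taken in any order, are the vertices of a $k$-cycle having exactly one edge of difference $\pm x$ for each $x\in B$.
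So, the translates of the cycles coming from one partition decompose the complete multipartite graph whose parts are the cosets of $J$, and different partitions give orthogonal decompositions.

\begin{cor}
If $k\geq 5$, $\ell\geq \ell_0$ and $(\Z_{2v+t},J,k)$ is admissible, then $K_{\ell\times t}$ has at least $\lfloor\frac{v-1}{k-1}-C\log v\rfloor$ mutually orthogonal cyclic $k$-cycle decompositions.
\end{cor}

In contrast with the corresponding result in \cite{MP} for long cycles, this does not depend on \cite[Conjecture 3]{CMPPSums}.
For $t=1$ it gives $\frac{k}{k-1}w-O(\log w)$ mutually orthogonal $k$-cycle systems of every large order $2kw+1$. This should be compared with the bound $\lfloor w/k^3\rfloor$ of \cite[Theorem 4.1]{BP2} for prime power orders with $w$ odd; see also \cite{BCP}.

\section{Notations}\label{sec:not}

Fix $k\geq 5$. We choose constants $b$, $1/\eps$ and $\ell_0$, each large enough in terms of $k$ and of the previous ones. Unless stated otherwise, $(G,J,k)$ is admissible and $n\geq \ell\geq\ell_0$.
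Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend on $k$ and $b$, but not on $\eps$.
We write $\Ot(X)$ for $O(X(\log n)^{O(1)})$, and $o(\cdot)$ refers to $n\to\infty$.

Let $V$ be a half-set, whose elements we call \emph{points}, and let $\C$ be a set of $r$ \emph{colours}, where $|r(k-1)-v|\leq \sqrt n$.
Let $\Gamma$ be the graph on $V\cup \C$ in which all pairs are adjacent, except the pairs of colours.
From now on a \emph{block} is any zero-sum $k$-subset of $V$. A \emph{clique} always means the complete graph on a block together with one colour; it is minimal if its block is.
Thus a Heffter space of degree $r$ on $V$ is a set of edge-disjoint cliques covering all the edges between $V$ and $\C$.
Since $k\geq 5$,
\begin{equation}\label{codeg}
\textrm{any } j\leq 4 \textrm{ vertices lie in } O(n^{k-j}) \textrm{ common cliques.}
\end{equation}

We regard the vertices as commuting variables. A set of points is identified with the linear form which is the formal sum of its elements, and a multigraph with the quadratic form which is the sum of its edges $xy$.
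Forms have integer coefficients unless stated otherwise. A quadratic form is \emph{loopless} if it has no term $x^2$.
The \emph{norm} $\|P\|$ of a form $P$ is the sum of the absolute values of its coefficients.
A linear form $u=\sum_{x\in V} u_x x$ has \emph{size} $|u|=\sum u_x\in\Z$ and \emph{sum} $\sigma(u)\in G$, obtained by evaluating $u$ in $G$. Set
$$I=\{u : |u|=0\}\equad M=\{u: |u|=0,\ \sigma(u)=0\}.$$
For groups $U,U'$ of linear forms, $UU'$ is the group generated by the products $uu'$ with $u\in U$, $u'\in U'$, and $U^2=UU$.

\begin{defi}
Let $\Lambda$ be the group generated by the cliques. A quadratic form, in particular a subgraph of $\Gamma$, is \emph{divisible} if it belongs to $\Lambda+M^2$.
\end{defi}

Let $\partial_x$ be the partial derivative with respect to $x$, and let $\delta=\sum_x\partial_x$.
We have $\partial_x(uw)=u_xw+w_xu$ and $\delta(uw)=|u|w+|w|u$. Hence
\begin{equation}\label{deriv}
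T\in M^2\quad \textrm{ implies }\quad \partial_xT\in M \textrm{ for all } x,\ \textrm{ and } \delta T=0.
\end{equation}
It follows that, in a divisible graph, each point has $k-1$ times as many neighbours in $V$ as in $\C$.
If $T$ is loopless, the coefficient of $x$ in $\delta T$ is called the degree of $x$ in $T$.

\begin{lem}\label{delta}
Let $U$ be a group of linear forms in the points. If $T\in U^2$ and $\delta T=0$, then $T\in (U\cap I)^2$.
\end{lem}

\begin{proof}
We may assume $U=(U\cap I)\oplus \Z u_0$ with $|u_0|\neq 0$.
Write $T=T_1+u_0u+cu_0^2$, where $T_1\in (U\cap I)^2$, $u\in U\cap I$ and $c\in\Z$.
Then $0=\delta T=|u_0|(u+2cu_0)$, whence $u=0$ and $c=0$.
\end{proof}

A \emph{list} is a finite multiset $\F$ of cliques, or of products of two nonzero linear forms.
Its \emph{degree} is the largest number of members in which one variable occurs.
It \emph{spans} the forms $\sum_{f\in\F}\eta_f f$ with all $\eta_f\in\{0,1,-1\}$. Larger coefficients are obtained by repeating members.

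Besides the inequalities of Chernoff and of McDiarmid \cite{McD}, we use two known results.
The first is a special case of \cite[Theorem 1.2]{EGJ}.

\begin{thm}[Ehard, Glock, Joos]\label{EGJ}
Let $q\geq 2$, $\gamma=1/(100q^2)$, and let $\Delta$ be large in terms of $q$.
Consider a $q$-uniform hypergraph with at most $\exp(\Delta^{\gamma^2})$ edges, degrees at most $\Delta$ and codegrees at most $\Delta^{1/2}$.
Given at most $\exp(\Delta^{\gamma^2})$ sets of edges, each of size at least $\Delta^{3/2}$, there is a matching having at least $(1-\Delta^{-\gamma})|X|/\Delta$ edges in each of these sets $X$.
\end{thm}

The second is proved in \cite{Mont} for large $h$; for bounded $h$ one takes a complete bipartite graph.

\begin{lem}[Montgomery]\label{template}
For every $h\geq 1$ there is a bipartite graph with classes $X$ and $Y\cup Y'$, where $|X|=3h$ and $Y,Y'$ are disjoint sets of size $2h$, with the following properties. Its maximum degree is bounded by an absolute constant, and for every $h$-subset $Y_0$ of $Y'$ there is a perfect matching between $X$ and $Y\cup Y_0$.
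\end{lem}

\section{The choice of the half-set}\label{sec:half}

A \emph{system} is a sequence of $m\leq b$ expressions
$$\psi_i=g_i+\sum_{j=1}^b a_{ij}\xi_j,\qquad g_i\in G,\quad a_{ij}\in\{0,1,-1\},$$
each involving at least one of the $\xi_j$, no two of which are formally equal or opposite.
We always evaluate a system at independent uniformly random $\xi_1,\ldots,\xi_b\in G$. Note that each $\psi_i$ is then uniform on $G$.

\begin{lem}\label{uniform}
There is a zero-sum half-set $V$ such that, for every system, the probability that $\psi_1,\ldots,\psi_m$ are distinct elements of $V$ differs from $2^{-m}$ by at most $\eps$.
\end{lem}

\begin{proof}
For $i\neq j$, the expression $\psi_i\pm\psi_j$ is a nonzero constant or has a coefficient in $\{\pm1,\pm2\}$.
Since $J$ contains all the involutions, it vanishes with probability at most $1/\ell$.
So, with probability $1-O(1/\ell)$, the $2m$ elements $\pm\psi_i$ are distinct and lie outside $J$.

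Choose $V$ by picking one element of each pair $\{g,-g\}\subset G\setminus J$ independently at random.
The probability in the statement is then a random variable with mean $2^{-m}+O(1/\ell)$, which changes by at most $2b/n$ when one choice is changed.
By McDiarmid's inequality, it is within $\eps/2$ of $2^{-m}$ with probability $1-e^{-\Omega(\eps^2 n)}$.
There are $O(n^b)$ systems, so some $V$ works for all of them with error $\eps/2$.

By admissibility, this $V$ sums to $2g$ for some $g\in G$.
The system $(\xi_1,\xi_2,g-\xi_1-\xi_2)$ provides three distinct points with sum $g$.
Replacing them by their opposites makes $V$ zero-sum, and changes each probability by $O(1/n)$.
\end{proof}

Fix such a $V$.
A \emph{task} is a random choice of the values of a system, together with at most $b$ independent uniformly random colours.
It may come with $O(1)$ forbidden vertices and with a forbidden event of probability $o(1)$.
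An outcome is \emph{valid} if it consists of distinct vertices of $\Gamma$, none of them forbidden, and the forbidden event does not occur.
For instance, the following objects are chosen by tasks:
\begin{itemize}
\item a \emph{dipole} of sum $g\neq 0$, that is a form $x-y$ with sum $g$; use $(\xi_1+g,\xi_1)$. The dipole of sum $0$ is the zero form;
\item a \emph{twin} of $g\in G$, that is a form $x+y-z$ with sum $g$; use $(\xi_1,\xi_2,\xi_1+\xi_2-g)$;
\item a set of $j$ points with sum $g$, where $3\leq j\leq k$, or $j=2$ and $g\neq 0$; use $(\xi_1,\ldots,\xi_{j-1},g-\sum\xi_i)$.
\end{itemize}
If $x'$ is a twin of a point $x$, then $x-x'\in M$.

\begin{lem}\label{greedy}
Let $D\geq 1$, and suppose that $O(nD)$ tasks are given.
\begin{itemize}
\item[(1)] They have valid outcomes in which every vertex is chosen $O(D)$ times in total, and a given set of at most $4^{-b}n$ points is avoided.
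\item[(2)] Suppose also that $D=o(n)$ and that some forbidden vertices of each task are called its roots, every vertex being a root of $O(D)$ tasks.
Let each task prescribe some edges, each joining a chosen vertex to a root, or joining two chosen vertices which are independent random variables.
Then we can also make all these edges distinct, and not contained in a given graph of maximum degree $O(D)$.
\end{itemize}
\end{lem}

\begin{proof}
Treat the tasks one at a time. Call a vertex saturated if it has been chosen $KD$ times, where $K$ is a large constant. There are always $O(n/K)$ saturated vertices.
By Lemma \ref{uniform}, a random outcome is valid and avoids both the given set and the saturated vertices with probability at least
$$2^{-b}-\eps-b4^{-b}-O(1/K)-o(1)\geq 2^{-b-1}.$$
In case (2), the edges to be avoided form a graph of maximum degree $O(KD)=o(n)$. So a prescribed edge falls in it with probability $o(1)$.
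\end{proof}

\section{Signed decompositions}\label{sec:signed}

Given a sparse graph $R$, we construct a single sparse list of cliques which spans all the divisible subgraphs of $R$.
We first show how to pass from products to cliques.

\begin{lem}\label{short}
Every $u\in M$ is a sum of at most $\|u\|$ elements of $M$ of norm at most $6$.
These involve only the points of $u$ and those of at most $\|u\|$ dipoles, which can be chosen freely subject to having prescribed sums.
\end{lem}

\begin{proof}
Write $u=\sum_{i=1}^m(x_i-y_i)$ with $2m=\|u\|$, and let $s_i\in G$ be the sum of the first $i$ differences. So $s_0=s_m=0$.
If $d_i$ is a dipole of sum $s_i$, then $u=\sum_i(x_i-y_i+d_{i-1}-d_i)$.
\end{proof}

\begin{lem}\label{local}
Let $u,w\in M$ have norm at most $18$.
\begin{itemize}
\item[(1)] For any colour $c$, some signed sum of $O(1)$ cliques equals $cu$ plus a form involving no colour.
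\item[(2)] If $u$ and $w$ have disjoint supports, then $uw$ is a signed sum of $O(1)$ cliques.
\end{itemize}
Apart from the vertices occurring in $cu$ or $uw$, these cliques use only the vertices of an arbitrary valid outcome of one task.
\end{lem}

\begin{proof}
Let $x_i,y_i,s_i$ be as in the previous proof, and put $z_i=\xi_1+s_i$.
The pairs $A_i=\{x_i,z_{i-1}\}$ and $A_i'=\{y_i,z_i\}$ have the same sum, and $u=\sum_i(A_i-A'_i)$.

(1) Let $C_i$ be a set of $k-2$ points with sum $-\sigma(A_i)$, all but one of which are given by new random variables.
Take the cliques on $A_i\cup C_i\cup\{c\}$ with sign $+$, and those on $A'_i\cup C_i\cup\{c\}$ with sign $-$.

(2) Write in the same way $w=\sum_j(B_j-B_j')$, using $\xi_2$.
Let $C_{ij}$ consist of a colour and of $k-4$ points with sum $-\sigma(A_i)-\sigma(B_j)$, all but one of which are given by new random variables.
If $[A,B]$ denotes the clique on $A\cup B\cup C_{ij}$, then
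$$[A_i,B_j]-[A_i',B_j]-[A_i,B_j']+[A_i',B_j']=(A_i-A_i')(B_j-B_j').$$
Now sum over $i$ and $j$.

In both cases the expressions for the new points, with repetitions deleted, form a system. We forbid the points of $u$ and $w$.
\end{proof}

\begin{cor}\label{nocolour}
\begin{itemize}
\item[(1)] A linear form in the points with sum $0$ and size divisible by $k$ is an integer combination of blocks.
\item[(2)] A divisible form involving no colour belongs to $M^2$.
\end{itemize}
\end{cor}

\begin{proof}
(1) After subtracting a multiple of a block we have an element of $M$. Apply Lemmas \ref{short} and \ref{local}(1), and look at the coefficient of $c$.

(2) It suffices to consider $T\in\Lambda$. Then $T=\sum a_BK_B$, where $K_B$ is the complete graph on the block $B$ and $\sum a_BB=0$. In particular, $\sum a_B=0$.
Fix a block $B_0$. Since $2K_B=B^2-\sum_{x\in B}x^2$, we get
$$2T=\sum a_BB^2=\sum a_B(B-B_0)^2.$$
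Write $B-B_0=\sum_i\beta_{B,i}m_i$ in a basis $(m_i)$ of $M$.
On the right-hand side, the coefficient of $m_im_j$ is even for $i\neq j$. That of $m_i^2$ is $\sum_B a_B\beta_{B,i}^2\equiv\sum_B a_B\beta_{B,i}=0\pmod 2$.
Hence $T\in M^2$.
\end{proof}

\begin{lem}\label{tocliques}
Let $\F$ be a list of degree at most $D$, consisting of products $uw$ where $u,w\in M$ have norm $\Ot(1)$.
There is a list of cliques of degree $\Ot(D)$ which spans every loopless form spanned by $\F$.
\end{lem}

\begin{proof}
All the choices below are made by Lemma \ref{greedy}(1), so the degree remains $\Ot(D)$.
By Lemma \ref{short} we may assume that all the factors have norm at most $6$.
For each point $x$ fix twins $x',x''$ such that $x,x',x''$ have disjoint supports, every point being used $O(1)$ times. Put $E_x=(x-x')(x-x'')$.

Consider a member $uw$ of $\F$. For each point $x$ occurring in it, choose twins $\bar x$ and $\hat x$. Their supports are taken disjoint from each other, and from those of $y,y',y''$ for every $y$ occurring in $uw$.
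Let $\bar u=\sum u_x\bar x$ and $\hat w=\sum w_x\hat x$. Then
\begin{align*}
uw&=\bar uw+u\hat w-\bar u\hat w+\sum_{x,y}u_xw_y(x-\bar x)(y-\hat y),\\
(x-\bar x)(x-\hat x)&=E_x+(x'-\bar x)(x-\hat x)+(x-x')(x''-\hat x).
\end{align*}
So $uw-\sum_xu_xw_xE_x$ is a signed sum of $O(1)$ products to which Lemma \ref{local}(2) applies. Collect all the resulting cliques in a list.
Every form $T$ spanned by $\F$ is then the sum of a form spanned by this list and of some $\sum c_xE_x$.
Here $c_x$ is the coefficient of $x^2$ in $T$, so it vanishes if $T$ is loopless.
\end{proof}

We now introduce auxiliary variables. Each has a \emph{label} in $G$, and the label of a point is the point itself.
Size and sum extend to linear forms in labelled variables, the sum being computed from the labels.
For a set $W$ of labelled variables, $M(W)$ is the group of the linear forms in $W$ with size and sum zero. Property \eqref{deriv} holds for $M(W)$ too.
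At the end of a computation we replace each auxiliary variable by a twin of its label. This maps $M(W)$ into $M$.

Write $G=\bigoplus_i\langle g_i\rangle$, where $g_i$ has order $n_i\geq 2$.
A \emph{register} $Z$ consists of an auxiliary variable $z$ with label $0$ and of auxiliary variables $z_{ij}$ with labels $2^jg_i$, for all $i$ and all $j\geq 0$ with $2^j\leq n_i$. It has $O(\log n)$ elements.
By binary expansion, for every labelled variable $x$ we can fix a linear form $x^Z$ in $Z$, of norm $O(\log n)$, with the same size and sum as $x$.
So, every $u\in M(W)$ can be written as
\begin{equation}\label{expand}
u=\sum_xu_x(x-x^Z)+u^Z,\qquad\textrm{where } u^Z=\sum_x u_xx^Z\in M(Z).
\end{equation}

\begin{lem}\label{register}
The group $M(Z)$ has a basis of forms of norm $O(\log n)$, in which every real linear form $u$ in $Z$ of size $0$ has real coordinates of absolute value at most $2\|u\|$.
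\end{lem}

\begin{proof}
The forms $z_{ij}-z$ are a basis for the forms of size $0$, and each $i$ can be treated separately.
Put $y_j=z_{ij}-z$ for $0\leq j\leq p=\lfloor\log_2n_i\rfloor$, and let $n_i=\sum\beta_j2^j$ with $\beta_j\in\{0,1\}$.
We take the form $\sum\beta_jy_j$ and the forms $2y_j-y_{j+1}$ with $j<p$.
The first coordinate of $\sum u_jy_j$ is $c=\sum 2^ju_j/n_i$, and $|c|\leq\|u\|$. Setting $u_j'=u_j-c\beta_j$, the other coordinates are
$$c_j=\sum_{h\leq j}2^{h-j-1}u'_h=-\sum_{h>j}2^{h-j-1}u'_h.$$
The first formula gives $|c_j|\leq 2\|u\|$. If $u\in M(Z)$ then $c$ is an integer, and by the second formula so is each $c_j$.
\end{proof}

The next proposition is the main step. Expanding a form directly over a single register would overload that register. So we merge registers two at a time, and reduce the coefficients after each merge.

\begin{prop}\label{null}
Let $S$ be a loopless multigraph on $V$ with maximum degree at most $D$, where $D\geq 1$, and put $D'=D+\sqrt{Dn}$.
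There is a list of cliques of degree $\Ot(D')$ spanning every $T\in M^2$ whose coefficients are bounded in absolute value by those of $S$.
\end{prop}

\begin{proof}
Take a complete binary tree of depth $h=\lceil\log_2v\rceil$ and assign distinct leaves to the points.
Give each node $a$ its own register $Z_a$. Write $z_a$ for its variable $z$, and $x^a$ for $x^{Z_a}$.
Let $W$ consist of $V$ and of all these registers.
Two distinct nodes at depth $i$ are \emph{neighbours} if an edge of $S$ joins leaves below them. The number of neighbours of a node is at most
$$\min(2^i,2^{h-i}D)\leq\sqrt{2^hD}\leq D'.$$
The \emph{$(a,a')$-part} of a quadratic form consists of its terms $xy$ with $x\in Z_a$ and $y\in Z_{a'}$.
A form is \emph{at depth $i$} if it belongs to $M(W)^2$ and is the sum of its $(a,a')$-parts, for $a,a'$ equal or neighbouring nodes at depth $i$.

We transform $T$ into $0$ by subtracting products of two elements of $M(W)$.
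At each depth we will have bounds $\omega(a,a')$ for the norms of the parts, which do not depend on $T$ and satisfy
\begin{equation}\label{omega}
\sum_{a'}\omega(a,a')=\Ot(D')\quad\textrm{ for every } a.
\end{equation}
Two operations are used.

\emph{Moving up.} Let $T=\sum t_{xy}\,xy$ be the original form, or a form at depth $i\geq 1$ with bounds \eqref{omega}.
For a point $x$ let $a(x)$ be its leaf, and for $x\in Z_a$ let $a(x)$ be the parent of $a$.
Let $\theta$ be the substitution $x\mapsto x^{a(x)}$, where the variables of the root register are left fixed. It preserves sizes and sums, so $\theta T\in M(W)^2$. Checking each monomial, we see that
$$T-\theta T=\sum_x(x-\theta x)\,\partial_xT-\sum t_{xy}(x-\theta x)(y-\theta y).$$
By \eqref{deriv}, $\partial_xT\in M(W)$. Expand it by \eqref{expand} with $Z=Z_{a(x)}$, and apply Lemma \ref{register}.
We find that $T-\theta T$ is spanned by the following list, which does not depend on $T$:
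\begin{itemize}
\item the products $(x-\theta x)(y-\theta y)$ and $(x-\theta x)(y-y^{a(x)})$, each with multiplicity twice the bound on $|t_{xy}|$;
\item the products $(x-\theta x)m$, with $m$ in the basis of $M(Z_{a(x)})$, each with multiplicity $\Ot(D')$.
\end{itemize}
A node equals $a(x)$ for only $O(\log n)$ variables $x$, so this list has degree $\Ot(D')$.
The form $\theta T$ is at depth $h$ in the first case and at depth $i-1$ in the second, and it has bounds \eqref{omega}.

\emph{Reducing.} Let $T$ be at depth $i$, with bounds \eqref{omega}.
Express each variable of $Z_a$ as a real combination of $z_a$ and of the basis of $M(Z_a)$. This gives
$$T=\sum_{\{m,m'\}}\alpha_{mm'}\,mm'+\sum_{m,a'}\beta_{ma'}\,mz_{a'}+\sum_{\{a,a'\}}\gamma_{aa'}\,z_az_{a'},$$
where $m,m'$ are basis elements, and only equal or neighbouring nodes are paired.
By Lemma \ref{register}, the coefficients coming from the $(a,a')$-part are $O(\omega(a,a'))$.
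The equation $\delta T=0$ says that $\sum_{a'}\beta_{ma'}=0$ and $2\gamma_{aa}=-\sum_{a'\neq a}\gamma_{aa'}$. Therefore
$$T=\sum_{\{m,m'\}}\alpha_{mm'}\,mm'+\sum_a\ \sum_{m\textrm{ at }a}\ \sum_{a'\neq a}\beta_{ma'}\,m(z_{a'}-z_a)-\frac12\sum_{\{a,a'\},\,a\neq a'}\gamma_{aa'}(z_a-z_{a'})^2.$$
This is a real combination of products of two elements of $M(W)$.
Round its coefficients towards zero, and subtract the resulting integer combination from $T$.
The form subtracted is spanned by a list of degree $\Ot(D')$ which does not depend on $T$.
The remainder is again at depth $i$, and it is a combination of the same products with coefficients in $(-1,1)$.
So it has the bounds $\omega(a,a')=O(\log^4n)$ for neighbours $a,a'$, and $\omega(a,a)=O(D'\log^4n)$.
These do not depend on the previous bounds, so the logarithmic losses do not accumulate.

Now move up and reduce alternately, until the root is reached. Let $Z$ be its register.
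A form at depth $0$ belongs to $M(Z)^2$, as one sees by substituting $x^Z$ for each $x\notin Z$.
Hence its coefficients $\alpha_{mm'}$ are integers, and the last reduction leaves $0$.

We have obtained a list of products of degree $\Ot(D')$, with factors of norm $\Ot(1)$, which spans every $T$ as in the statement.
Replace the $O(n\log n)$ auxiliary variables by twins, using each point $O(\log n)$ times. Since $T$ is loopless, Lemma \ref{tocliques} completes the proof.
\end{proof}

\begin{prop}\label{integral}
Let $R\subseteq\Gamma$ have maximum degree at most $D$, where $1\leq D\leq n$.
There is a list of cliques of degree $\Ot(\sqrt{Dn})$ which spans every divisible subgraph of $R$.
\end{prop}

\begin{proof}
For each colour $c$ take a register $Z_c$ and a block $B_c$, every point lying in $O(1)$ of these blocks.
Let $L\subseteq R$ be divisible. The neighbourhood $w_c$ of $c$ in $L$ is an integer combination of blocks. So $w_c=j_cB_c+u_c$, with $0\leq j_c\leq D$ and $u_c\in M$.

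Expand $u_c$ by \eqref{expand} with $Z=Z_c$. This shows that $\sum_c cu_c$ is spanned by the list containing, for each $c$:
the product $c(x-x^{Z_c})$, once for each neighbour $x$ of $c$ in $R$ and $D$ times for each $x\in B_c$;
and the product $cm$, $\Ot(D)$ times for each $m$ in the basis of $M(Z_c)$.
This list has degree $\Ot(D)$.
Replace the auxiliary variables by twins and apply Lemmas \ref{short} and \ref{local}(1), making all the choices by Lemma \ref{greedy}(1).
Add $D$ copies of each clique $B_c\cup\{c\}$.

We get a list $\Q_1$ of cliques, of degree $\Ot(D)$ and independent of $L$, which spans a form $P$ such that $L-P$ involves no colour.
By Corollary \ref{nocolour}(2), $L-P\in M^2$.
It remains to apply Proposition \ref{null} to the multigraph induced on $V$ by $R+\sum_{Q\in\Q_1}Q$, and to join the two lists.
\end{proof}

\section{The absorber}\label{sec:abs}

Call a subgraph of $\Gamma$ \emph{decomposable} if it is an edge-disjoint union of minimal cliques.
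In this section we turn signed decompositions into true ones. We start with an abstract graph $\Theta$ having two decompositions into complete graphs.

Let $E$ be the set of the $2$-subsets of $\{0,1,\ldots,k\}$. For $F\subseteq E$, let $F-i$ be the set of the members of $F$ that do not contain $i$.
For $U\subseteq E$, let $Q_U$ be the complete graph on the vertices $(i,U-i)$, $0\leq i\leq k$. We say that $(i,F)$ has \emph{type} $i$. Let $\Theta$ be the union of all the $Q_U$.

For $i\neq j$, the sets $U-i$ and $U-j$ determine $U$ up to the presence of $\{i,j\}$.
So each edge of $\Theta$ lies in exactly two graphs $Q_U$, one with $|U|$ even and one with $|U|$ odd.
Thus the even $Q_U$ decompose $\Theta$, and so do the odd ones.

We embed $\Theta$ in $\Gamma$ so that the vertices of type $0$ become colours and every $Q_U$ becomes a clique. We do this in two ways.
\begin{itemize}
\item Given a clique $Q$, a \emph{booster} for $Q$ is a copy of $\Theta$ with $Q_\emptyset=Q$, from which the edges of $Q$ are deleted.
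\item Given cliques $Q,P$ with exactly two common vertices, a \emph{hinge} for $(Q,P)$ is a copy of $\Theta$ with $Q_\emptyset=Q$ and $Q_{\{e_0\}}=P$ for some $e_0\in E$, from which the edges of $Q$ and $P$ are deleted.
\end{itemize}
In both cases all the other cliques $Q_U$ are required to be minimal. The vertices of the given cliques are the \emph{roots}, and the others are \emph{new}.

\begin{lem}\label{gadget}
The new vertices of a booster, or of a hinge, can be chosen by a task, in such a way that its edges are as in Lemma \ref{greedy}(2).
\end{lem}

\begin{proof}
Call $F\subseteq E$ \emph{free} if it has a member different from $e_0$; for a booster this means $F\neq\emptyset$.
The new vertices are the $(i,F)$ with $F$ free.
If $U$ contains $g\neq e_0$, the roots in $Q_U$ have their types in $g$. If there are two of them, the edge joining them also lies in $Q_{U\setminus\{g\}}$, and $U\setminus\{g\}$ is not free. So all the edges between roots have been deleted.

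Let $x_i$ be the point of type $i$ of $Q$, and $y_i$ that of $P$.
For distinct $i,j\in\{1,\ldots,k\}$ and $F=F-i-j$, we define elements $h_{ij}(F)=-h_{ji}(F)$ of $G$.
Those with $F$ free and $i<j$ are independent uniform random variables, and $h_{ij}(\emptyset)=0$.
For a hinge we fix the remaining ones so that
$$\sum_{j\notin e_0\cup\{0,i\}}h_{ij}(\{e_0\})=y_i-x_i\qquad\textrm{ for all } i\notin e_0\cup\{0\}.$$
This is possible because the right-hand sides sum to zero: fix $j_0\notin e_0\cup\{0\}$, put $h_{ij_0}(\{e_0\})=y_i-x_i$ for $i\neq j_0$, and use $0$ for the pairs not containing $j_0$.
The new vertices of type $0$ are independent random colours. For $i\geq 1$, the vertex $(i,F)$ is sent to
$$\psi(i,F)=x_i+\sum_{j\notin\{0,i\}}h_{ij}(F-j).$$
The roots get their prescribed values. In any $Q_U$ the terms $h_{ij}(U-i-j)$ and $h_{ji}(U-i-j)$ cancel, so the values sum to zero.

We check that the expressions of the new points form a system.
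Let $(i,F)$ and $(i',F')$ be distinct new vertices with $i,i'\geq1$, and let $g\in F\setminus\{e_0\}$.
As $k\geq 5$, there is $j\notin g\cup\{0,i,i'\}$, and $h_{ij}(F-j)$ is a random variable occurring in $\psi(i,F)$.
If $i\neq i'$, it does not occur in $\psi(i',F')$.
If $i=i'$, it cannot occur there with the opposite sign, so we only have to exclude equality.
If $F$ and $F'$ differ in a member other than $e_0$, we may assume that this member is $g$, and again $h_{ij}(F-j)$ does not occur in $\psi(i,F')$.
Otherwise we may assume $F'=F\cup\{e_0\}$, so that $i\notin e_0$.
If $F-j$ is free for some $j\notin e_0\cup\{0,i\}$, then $h_{ij}(F-j)$ occurs only in $\psi(i,F)$.
If not, then $\psi(i,F')-\psi(i,F)=y_i-x_i\neq0$.

Next, let $U$ contain $g\neq e_0$. Join two types $i,j\geq1$ if $U-i-j$ is free; both are then types of new points of $Q_U$.
The types outside $g$, of which there are at least $k-2\geq 3$, are pairwise joined.
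If $i\in g$ is the type of a new point, then $U-i$ contains some $g'\neq e_0$, and $i$ is joined to any $j\notin g\cup g'\cup\{0\}$. Such a $j$ exists since $k\geq5$.
So we have a connected graph on the new points of $Q_U$, and each of its edges adds an independent uniform element to one end and subtracts it from the other.
Hence the new points of $Q_U$ are uniformly distributed subject to their sum. In particular they are pairwise independent, as required for the edges.

Finally, suppose that the block of $Q_U$ splits into two nonempty zero-sum sets.
One or two points never sum to zero, so each of the two sets contains a new point. By the previous paragraph this has probability $O(1/n)$, and we forbid it.
\end{proof}

An \emph{anti-edge} for an edge $e$ is a graph $Q-e$, where $Q$ is a clique containing $e$. The two decompositions of $\Theta$ give the following properties.
\begin{itemize}
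\item[(B)] A booster for $Q$ is decomposable. It is also the edge-disjoint union of a decomposable graph and of one anti-edge for each edge of $Q$, coming from the minimal cliques $Q_{\{g\}}$. When we use this second decomposition, we say that these anti-edges are \emph{released}.
\item[(H)] Let $e$ be the common edge of $Q$ and $P$. A hinge for $(Q,P)$ becomes decomposable if we add $Q-e$, and also if we add $P-e$.
The hinge alone is the edge-disjoint union of a decomposable graph and of one anti-edge $N'_f$ for each edge $f$ of $P-e$. These come from the cliques $Q_{\{e_0,g\}}$, so the vertices of $N_f'$ outside $f$ are new.
\end{itemize}

A \emph{fake edge} for $e$ is obtained by taking a clique $P$ containing $e$ and, for each edge $f$ of $P-e$, an anti-edge $N_f$ for $f$. The fake edge is the edge-disjoint union of the $N_f$; the edges of $P$ are not part of it.

Let $Q-e$ be an anti-edge such that $Q$ and $P$ share only the ends of $e$.
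A \emph{link} between $Q-e$ and this fake edge consists of the following edge-disjoint graphs: a hinge for $(Q,P)$, whose new vertices avoid the fake edge, and a hinge for $(N_f'+f,N_f+f)$ for each edge $f$ of $P-e$.
\begin{itemize}
\item[(L)] A link is decomposable. So is its edge-disjoint union with the anti-edge and the fake edge.
\end{itemize}
Both statements follow from (H). In the first case, the hinges of the second kind take the anti-edges $N_f'$ of the first hinge. In the second case they take the $N_f$, while the first hinge takes $Q-e$.

\begin{prop}\label{absorber}
Let $1\leq D=o(n)$. Let $R\subseteq R'\subseteq\Gamma$ have maximum degree at most $D$, and suppose that a list $\Q$ of cliques of degree at most $D$ spans every divisible subgraph of $R$.
There is a graph $A\subseteq\Gamma-R'$ of maximum degree $O(D)$ such that $A\cup L$ is decomposable for every divisible $L\subseteq R$.
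\end{prop}

\begin{proof}
Let $h_e$ be the number of members of $\Q$ containing the edge $e$. The graph $A$ is the union of:
\begin{itemize}
\item[(a)] two boosters for each member of $\Q$; let $Y'_e$ be the set of the $2h_e$ anti-edges for $e$ that they can release;
\item[(b)] for each $e$, a set $Y_e$ of $2h_e$ further anti-edges for $e$;
\item[(c)] for each $e$, a set $X_e$ of $3h_e$ fake edges for $e$;
\item[(d)] for each $e$ with $h_e\geq1$, one link for every edge of the graph of Lemma \ref{template} on $X_e$ and $Y_e\cup Y_e'$.
\end{itemize}
We choose these by six applications of Lemma \ref{greedy}: for the boosters, the sets $Y_e$, the cliques $P$ of the fake edges, their anti-edges $N_f$, the first hinges of the links, and the other hinges.
A clique through a given edge has at least three further points with prescribed sum, so these are pairwise independent. For boosters and hinges we use Lemma \ref{gadget}.
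When choosing $P$, we forbid the vertices of the $O(1)$ anti-edges to which its fake edge will be linked.
Since $\sum_{e\ni x}h_e\leq kD$ and the graphs of Lemma \ref{template} have bounded degree, in each round every vertex is a root of $O(D)$ tasks.
So all the pieces can be taken edge-disjoint and outside $R'$, and $A$ has maximum degree $O(D)$.

Let $L=\sum_{Q\in\Q}\eta_QQ$, with $\eta_Q\in\{0,1,-1\}$.
For each $Q$, release the anti-edges of $1+\eta_Q$ of its two boosters, and decompose the other boosters completely.
The number of released members of $Y_e'$ is $h_e+1$ if $e\in L$, and $h_e$ otherwise.
If $e\in L$, join $e$ to one of them, obtaining a minimal clique.
Match $X_e$ with $Y_e$ and the remaining $h_e$ released anti-edges, by Lemma \ref{template}.
By (L), each link in the matching can be decomposed together with its two ends, and every other link can be decomposed alone.
\end{proof}

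\section{The decomposition theorem}\label{sec:decomp}

Let $H\subseteq\Gamma$. A real function $F$ on the edges of $H$, extended by $0$ to all other pairs, is \emph{balanced} if
$$\sum_{y\in V}F(xy)=(k-1)\sum_{c\in\C}F(xc)\quad\textrm{ for every point } x.$$
For a real function $\omega$ on the minimal cliques of $H$, put $\omega^*(e)=\sum_{Q\ni e}\omega(Q)$. This function is always balanced.

\begin{lem}\label{boost}
Suppose that $\Gamma-H$ has maximum degree $o(n)$, and put $N=rn^{k-3}2^{2-k}/(k-2)!$.
\begin{itemize}
\item[(1)] Every edge of $H$ lies in $(1+O(\eps))N$ minimal cliques of $H$.
\item[(2)] If $F_0$ is balanced and equals $1+o(1)$ on the edges of $H$, then $F_0=\omega^*$ for some $\omega$ all of whose values are $(1+O(\eps))/N$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{codeg}, only $o(N)$ cliques through an edge $e$ of $H$ have an edge outside $H$.
A block that is not minimal splits into two zero-sum sets of size at least $3$, so only $O(n^{k-3})=o(N)$ cliques through $e$ are not minimal.
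Hence we may count all the cliques of $\Gamma$ through $e$.
By Lemma \ref{uniform}, the number of ordered $j$-tuples of distinct points with sum $g$ is
\begin{equation}\label{count}
(1+O(\eps))\,2^{-j}n^{j-1},\qquad\textrm{ if } 3\leq j\leq k, \textrm{ or if } j=2 \textrm{ and } g\neq0.
\end{equation}
Apply this with $j=k-2$ or $j=k-1$, and use $2r(k-1)=(1+O(\eps))n$.

(2) Take a uniformly random minimal clique of $H$ through $e$, and list its points outside $e$ in random order.
By \eqref{count}, each vertex outside $e$ is within total variation distance $O(\eps)$ of being uniform in $V$ or in $\C$.
The same is true for each pair of such vertices, with one exception: $k=5$, the edge $e$ joins two points with sum $s$, and the pair consists of two points $y,y'$.
In that case the distribution is within $O(\eps)$ of the measure $v^{-2}(1+f(s+y+y'))$ on $V\times V$, where $f(g)=1$ if $-g\in V$ and $f(g)=-1$ otherwise.

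Let $F$ be balanced. Let $\|F\|_\infty$ be the maximum of $|F|$, and let $\langle F\rangle$ be the mean of $|F|$ on $V\times V$.
For a vertex $z$ put $a(z)=v^{-1}\sum_{y\in V}F(zy)$, and let $\mu$ be the mean of $a$ on $V$.
As $F$ is balanced, the mean of $F(xc)$ over the colours $c$ is $(1+o(1))a(x)$, and the mean of $a$ on $\C$ is $(1+o(1))\mu$. Define
$$\omega_F(Q)=\frac1N\Big(\sum_{e'\in Q}F(e')-(k-1)\sum_{z\in Q}a(z)+\binom k2\mu\Big)\equad \rho F=F-\omega_F^*,$$
where $e'$ and $z$ run over the edges and the vertices of $Q$. Note that $\rho F$ is balanced.

If all the distributions above were uniform, the mean of $N\omega_F(Q)$ over the cliques through $e=zz'$ would be, up to $o(\|F\|_\infty)$,
$$F(e)+(k-1)(a(z)+a(z'))+\binom{k-1}2\mu-(k-1)\big(a(z)+a(z')+(k-1)\mu\big)+\binom k2\mu=F(e).$$
Therefore $|\rho F(e)|=O(\eps\|F\|_\infty)$, with an additional term $O(|\Phi(s)|)$ in the exceptional case, where
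$$\Phi(s)=v^{-2}\sum_{y,y'\in V}F(yy')f(s+y+y').$$
Clearly $|\Phi(s)|\leq\langle F\rangle$.
By Lemma \ref{uniform}, for $g\neq g'$ the mean of $f(s+g)f(s+g')$ over $s\in G$ is $O(\eps)$.
So the mean of $\Phi^2$ on $G$ is $O(\eps\|F\|_\infty^2)$. Each $s$ is the sum of at most $v$ ordered pairs of points, and the Cauchy--Schwarz inequality gives
$$\langle\rho F\rangle=O(\sqrt\eps\,\|F\|_\infty),\qquad\textrm{ while }\quad \|\rho F\|_\infty=O(\eps\|F\|_\infty+\langle F\rangle).$$
Hence $\|\rho^2F\|_\infty=O(\sqrt\eps\,\|F\|_\infty)\leq\frac12\|F\|_\infty$.

Let $\omega_0$ be the constant $1/N$, and let $F=F_0-\omega_0^*$. Then $F$ is balanced, and $\|F\|_\infty=O(\eps)$ by (1).
The function $\omega=\omega_0+\sum_{j\geq0}\omega_{\rho^jF}$ is as required.
\end{proof}

\begin{thm}\label{decomp}
Every divisible graph $H\subseteq\Gamma$ such that $\Gamma-H$ has maximum degree at most $\sqrt n$ is decomposable.
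\end{thm}

\begin{proof}
Put $q=\binom{k+1}2$, $\gamma=1/(100q^2)$ and $p=n^{-\gamma/(4q)}$.

\emph{The reserve.} Put each edge of $H$ in $R$ independently with probability $p$. With high probability:
\begin{itemize}
\item[(a)] $R$ has maximum degree at most $2pn$, and for every point the numbers of its neighbours in $V$ and in $\C$ are $p$ times those in $H$, up to $O(n^{2/3})$;
\item[(b)] every edge of $H$ lies in $\Omega(n^{k-2-\gamma/4})$ minimal cliques whose other edges are in $R$.
\end{itemize}
Indeed, (a) follows from Chernoff's inequality.
The number of cliques in (b) has mean $\Omega(p^qn^{k-2})$, by Lemma \ref{boost}(1).
By \eqref{codeg}, it is affected by $O(n^{k-3})$ by each of $O(n)$ edges, and by $O(n^{k-4})$ by each of the others.
By McDiarmid's inequality, it is below half its mean with probability $e^{-\Omega(p^{2q}n)}$. Fix $R$ satisfying (a) and (b).

\emph{The absorber.} Apply Propositions \ref{integral} and \ref{absorber}, the latter with $R'=R\cup(\Gamma-H)$ and $D=\Ot(n\sqrt p)$.
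We get $A\subseteq H-R$ of maximum degree $o(n)$. Taking $L=\emptyset$, we see that $A$ is decomposable, hence divisible.

\emph{An approximate decomposition.} Let $H'=H-R-A$.
By (a) and the divisibility of $H$ and $A$, the numbers $d_V(x)$ and $d_\C(x)$ of neighbours of a point $x$ in $H'$ satisfy $d_V(x)=(k-1)d_\C(x)+O(n^{2/3})$.
So we get a balanced function $F_0=1+O(n^{-1/3})$ on $H'$ by setting $F_0(xy)=1$ and $F_0(xc)=d_V(x)/((k-1)d_\C(x))$.
Let $\omega$ be given by Lemma \ref{boost}(2), and select each minimal clique $Q$ of $H'$ independently with probability $n\omega(Q)$.

The selected cliques form a $q$-uniform hypergraph whose vertices are the edges of $H'$.
By Chernoff's inequality and \eqref{codeg}, with high probability its degrees are $n+O(n^{2/3})$ and its codegrees are at most $n^{1/3}$.
A vertex of degree $d=\Omega(n)$ in $H'$ then lies in $(1+O(n^{-1/3}))dn/k$ selected cliques.
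Applying Theorem \ref{EGJ} to these sets of cliques, we get edge-disjoint minimal cliques covering all of $H'$, except for a graph $H''$ of maximum degree $O(n^{1-\gamma})$.

\emph{Covering the rest.} Cover the edges of $H''$ one at a time by edge-disjoint cliques as in (b).
Call a vertex saturated if it has been used $n^{1-\gamma/2}$ times outside the edge being covered, and never use it in this way again.
At any moment there are $O(n^{1-\gamma/2})$ saturated vertices, and the edges already used form a graph of maximum degree $O(n^{1-\gamma/2})$.
By \eqref{codeg}, this excludes $O(n^{k-2-\gamma/2})$ cliques through the next edge. So by (b) a choice is always available.

Let $L$ be the unused part of $R$. It is obtained from $H$ by subtracting $A$ and some cliques, so it is divisible. Hence $A\cup L$ is decomposable, and so is $H$.
\end{proof}

\section{The case $r(k-1)<v-1$}\label{sec:dense}

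The half-set $V$ is zero-sum and $k$ divides $v$. So, by Corollary \ref{nocolour}(1), we can write $V=\sum a_BB$, where the $B$ are blocks. Put
\begin{equation}\label{T0}
T_0=K_V-r\sum a_BK_B,
\end{equation}
where $K_X$ is the complete graph on $X$.
Then $\Gamma-T_0=\sum_{c\in\C}\sum_Ba_BK_{B\cup\{c\}}\in\Lambda$. The form $T_0$ is loopless, and every point has degree $d=v-1-r(k-1)$ in it.
We look for a $d$-regular simple graph on $V$ congruent to $T_0$ modulo $M^2$. Its edges will be the pairs lying in no block.

\begin{lem}\label{generators}
The group $M$ is generated by a set of forms of norm at most $6$ in which every point occurs $O(1)$ times.
\end{lem}

\begin{proof}
Choose elements of $M$ of norm at most $6$ one at a time, as long as possible, each outside the lattice generated by the previous ones.
Call a point saturated once it has occurred $24\cdot 4^b$ times, and do not use it again.
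A step which raises the rank multiplies the covolume of the lattice by at most $6$, and any other step divides it by at least $2$.
The covolume of an integer lattice is at least $1$, so there are at most $v+v\log_26<4v$ steps.
Thus at most $4^{-b}v$ points become saturated.

By Lemmas \ref{short} and \ref{greedy}(1), the final lattice contains every element of $M$ involving no saturated point.
For each saturated point $x$ add a generator $x-x'$. Here $x'$ is a twin of $x$ involving no saturated point, chosen by Lemma \ref{greedy}(1) with $D=1$.
\end{proof}

\begin{lem}\label{switch}
There are pairwise edge-disjoint simple graphs $L_i^+,L_i^-$ on $V$, whose union has maximum degree $O(\log n)$, with the following properties.
Each $L_i^+-L_i^-$ belongs to $I^2$, and every element of $I^2$ is congruent modulo $M^2$ to the sum of some of these differences.
\end{lem}

\begin{proof}
Let $X$ be the set of the elements $2^jg_i$ with $2^j<n_i$, in the notation used for registers.
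Then $|X|=O(\log n)$, and every element of $G$ is the sum of a subset of $X$.
We form a list of products. For each generator $m$ from Lemma \ref{generators} and each $g\in X$, take the product of $m$ with a dipole of sum $g$.
For each $(g,g')\in X\times X$, take the product of two dipoles of sums $g$ and $g'$.
By Lemma \ref{greedy}(1), this list can be taken of degree $O(\log n)$.

For $u,w\in I$, the class of $uw$ modulo $MI$ depends only on $\sigma(u)$ and $\sigma(w)$, and it is additive in each of them.
So every element of $I^2$ is congruent modulo $MI$ to some $\sum_iu_iw_i$, where $u_i,w_i\in I$ and $\sigma(u_i)=g_i$. Writing each $\sigma(w_i)$ as a subset sum of $X$, we see that it is congruent to a sum of distinct products of the second kind.
An element of $MI$ can be written as $\sum_mmw_m$ with $w_m\in I$, and modulo $M^2$ only the sums $\sigma(w_m)$ matter. So it is congruent modulo $M^2$ to a sum of distinct products of the first kind.

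It remains to turn the products into edge-disjoint graphs.
Write each product as a sum of $O(1)$ terms $\pm xy$, where possibly $x=y$.
For each term choose twins $x'$ of $x$ and $y'$ of $y$, and replace $xy$ by
$$xy'+x'y-x'y'=xy-(x-x')(y-y').$$
This does not change the classes modulo $M^2$.
By Lemma \ref{greedy}(2), we can make all the resulting edges distinct, with maximum degree $O(\log n)$.
The $i$-th product then takes the form $L_i^+-L_i^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $L^+$ and $L^-$ be the unions of the $L_i^+$ and of the $L_i^-$, respectively. They do not depend on $r$.
Take the largest $r$ for which $d=v-1-r(k-1)$ exceeds the maximum degree of $L^+\cup L^-$. Then $d=O(\log n)$.
Note that $dv$ is even, being the sum of the degrees of $T_0$.

Among the graphs on $V$ of maximum degree at most $d$ which contain $L^-$ and avoid $L^+$, let $L_0$ have the most edges. We claim that $L_0$ is $d$-regular.
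If not, there are points $x,y$ of degree less than $d$, where $x=y$ only if this degree is at most $d-2$.
The points of degree less than $d$ are pairwise adjacent in $L_0\cup L^+$, so there are $O(d)$ of them. Hence $L_0-L^-$ has $\Omega(n)$ edges.
One of them, say $zz'$, has no end equal or adjacent to $x$ or $y$ in $L_0\cup L^+$.
Replacing $zz'$ by $xz$ and $yz'$ contradicts the choice of $L_0$.

Thus $\delta(T_0-L_0)=0$, and $T_0-L_0\in I^2$ by Lemma \ref{delta}.
By Lemma \ref{switch}, replacing $L_i^-$ by $L_i^+$ in $L_0$ for suitable indices $i$ gives a $d$-regular simple graph $L\equiv T_0\pmod{M^2}$.
So $\Gamma-L$ is divisible, and it is decomposable by Theorem \ref{decomp}.
As it contains all the edges between $V$ and $\C$, we obtain a Heffter space of degree $r=\frac{v-1}{k-1}-O(\log n)$ with minimal blocks.
Smaller degrees are obtained by discarding partitions.
\end{proof}

\section{The case $r(k-1)=v-1$}\label{sec:linear}

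In this section $J=\{0\}$, so $n=2v+1$ is odd. Let $M_0$ be the group of the linear forms in the points with sum $0$ and arbitrary size.
The next lemma and the proof of Proposition \ref{prop:necc}(2) are valid for every half-set $V$ and every odd $n\geq 3$.

\begin{lem}\label{gram}
The form $(r-1)\sum_{x\in V}x^2$ belongs to $M_0^2$ if and only if $e(G)$ divides $r-1$.
\end{lem}

\begin{proof}
The map $\sigma$ induces an isomorphism $\Z^V/M_0\cong G$.
Take a basis $f_1,\ldots,f_v$ of $\Z^V$ and positive integers $d_1\mid d_2\mid\cdots\mid d_v$ such that the $d_if_i$ are a basis of $M_0$. Then $d_v=\exp(G)$.
Write $x=\sum_i\chi_i(x)f_i$ for each point $x$, and put $s_{ij}=\sum_{x\in V}\chi_i(x)\chi_j(x)$.
We have $\sum x^2=\sum_is_{ii}f_i^2+2\sum_{i<j}s_{ij}f_if_j$. Since the $d_i$ are odd, our form belongs to $M_0^2$ if and only if
\begin{equation}\label{cond}
d_id_j \textrm{ divides } (r-1)s_{ij}\quad\textrm{ for all } i\leq j.
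\end{equation}
The matrix $(s_{ij})$ has determinant $1$, so the entries of its last column are coprime. Hence \eqref{cond} implies that $d_v$ divides $r-1$, and we assume this from now on.

The residues of the $\chi_i$ modulo $d_i$ define an isomorphism $G\to\bigoplus\Z_{d_i}$. As $V$ is a half-set, for $i\leq j$ we have
$$2s_{ij}\equiv\sum_{g\in G}\chi_i(g)\chi_j(g)\pmod{d_i}.$$
The right-hand side is $0$ if $i<j$, and it is $n(d_i-1)(2d_i-1)/6$ if $i=j$.
The latter is a multiple of $d_i$, unless $3$ divides $d_i$ and does not divide $n/d_i$.
This exception occurs exactly when the Sylow $3$-subgroup is cyclic and nontrivial and $i=v$, and then $\gcd(s_{vv},d_v)=d_v/3$.
So \eqref{cond} holds automatically, except in this case for $i=j=v$, where it says that $3d_v$ divides $r-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necc}(2)]
Summing over the blocks of a Heffter linear space, we get $\sum B^2=V^2+(r-1)\sum x^2$.
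The linear forms $B$ and $V$ belong to $M_0$, so Lemma \ref{gram} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Only the sufficiency remains. Take $r=\frac{v-1}{k-1}$ and $V$ as in Lemma \ref{uniform}. By \eqref{T0} and Lemma \ref{gram},
$$2T_0=V^2+(r-1)\sum_{x\in V}x^2-r\sum a_BB^2\in M_0^2.$$
The group $M_0^2$ has basis $d_id_jf_if_j$, so it has odd index in the group of all the quadratic forms in the points. Hence $T_0\in M_0^2$.
All the degrees of $T_0$ are zero, so $T_0\in M^2$ by Lemma \ref{delta}.
Therefore $\Gamma$ is divisible, and it is decomposable by Theorem \ref{decomp}. A decomposition of $\Gamma$ is a Heffter linear space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
We have $\frac{v-k}{k-1}=\frac{n-(2k+1)}{2(k-1)}$. It suffices to find arbitrarily large groups for which this number is an integer divisible by $k$ and by $e(G)$.

If $2k+1$ has a prime divisor $p\neq3$, then $p$ is coprime with $6k(k-1)$.
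Take $G=\Z_{2k+1}\times\Z_p^j$ with $p^j\equiv1\pmod{6k(k-1)}$. Our number is then a multiple of $3k(2k+1)$.

Otherwise $2k+1=3^a$ with $a\geq3$, and $2k(k-1)/3$ is an integer coprime with $3$.
Take $G=\Z_3^{a+j}$ with $3^j\equiv1\pmod{2k(k-1)/3}$. Our number is then a multiple of $3k$.
\end{proof}

\begin{ex}
Let $k=5$ and $G=\Z_{11}^m$ with $m$ odd, a family singled out in \cite[Section 2]{BP} as undecided.
Here $5$ divides $v$, and $\frac{v-5}{4}=11\cdot\frac{11^{m-1}-1}{8}$ is a multiple of $11$.
So, for every large odd $m$, there is a resolvable Steiner system $S(2,5,\frac{11^m-1}{2})$ on a half-set of $G$ all of whose blocks sum to zero.
\end{ex}

\begin{ex}
Let $k=10$ and $G=\Z_3\times\Z_7^{13}$.
Then $10$ divides $v$, and $\frac{v-10}{9}=7\cdot\frac{7^{12}-1}{6}$ is divisible by $\exp(G)=21$, so the conditions of \cite{BP} hold.
However, this number is not divisible by $e(G)=63$. Hence there is no Heffter linear space over $G$ with block size $10$.
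\end{ex}

\section{Conclusions}

Some lower bound on $k$ is needed in Theorem \ref{main}. Let $k=3$ and $J=\{0\}$.
There are $2v(2v-1)$ ordered triples of nonzero elements with sum zero. Let $a$ of them lie in $V$; then as many lie in $-V$.
Counting the pairs of positions whose entries are both in $V$ or both in $-V$, we get $6a+(2v(2v-1)-2a)=6v^2$.
So $a=v(v+1)/2$, and since $2rv\leq a$ we obtain $r\leq(v+1)/4$.
Thus item (1) fails for $k=3$.

The case $k=4$ remains open, as does the case of subgroups $J$ of small index.
Our proofs give no useful value of $\ell_0$, so it would still be interesting to see an explicit Heffter linear space.
Finally, the logarithm in Theorem \ref{main}(1) comes only from Lemma \ref{switch}. We expect that it can be replaced by a constant.

\end{document}
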